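\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath,hyperref}

\title{Monotonic diffusion on symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We prove that the normalized heat kernel $H_t(x,y)/H_t(x,x)$ is nondecreasing in $t$ on every simply connected symmetric space with restricted root system of type $B$, $C$, $D$ or $BC$, compact or not, and on every symmetric space of noncompact type whose root multiplicities are at least $2$. The results cover all Grassmannians, all Hermitian symmetric spaces of compact or noncompact type, and the groups $SO(n)$, $Spin(n)$ and $Sp(n)$. This answers Peres's monotonicity question for these spaces, in every rank.
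\end{abstract}

\section{Introduction}

Let $M$ be a Riemannian symmetric space with Laplacian $\Delta$. Its \textbf{heat kernel} $H_t(x,y)$ is the integral kernel of $e^{t\Delta}$. Following Price \cite{P}, we say that $M$ has \textbf{monotonic diffusion} if, for all $x,y\in M$ and $t\le t'$,
$$\frac{H_t(x,y)}{H_t(x,x)}\le\frac{H_{t'}(x,y)}{H_{t'}(x,x)}.$$
Since $H_t(x,x)$ does not depend on $x$, this amounts to a Harnack inequality: $\partial_t\log e^{t\Delta}f\ge\partial_t\log H_t(x,x)$ for all positive $f$. The right side is the best possible at every time, as one sees by concentrating $f$ at a point. Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be a simply connected symmetric space. Suppose that each non-flat irreducible factor of $M$ either
\begin{enumerate}
\item[(i)] has restricted root system of type $B_n$, $C_n$, $D_n$ or $BC_n$, or
\item[(ii)] is noncompact, with all root multiplicities at least $2$.
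\end{enumerate}
Then $M$ has monotonic diffusion. So do $SO(n)$ and the real Grassmannians, with their standard metrics.
\end{theorem}

Here $A_1=C_1$ and $A_3=D_3$ fall under (i). The only irreducible spaces of noncompact type that are left out are $SL_n(\mathbb R)/SO(n)$, for $n=3$ and $n\ge5$, and eight exceptional spaces. In the compact case we leave out the other root systems of type $A$ and the exceptional root systems. Along the way we prove a stronger inequality, Theorem \ref{mtp}. On a Grassmannian it says that the heat kernel is log-supermodular jointly in time and the principal angles.

The problem goes back to Peres, who posed it for vertex-transitive graphs. Regev and Shinkar \cite{RS} found a Cayley graph on which monotonicity fails, so homogeneity is not enough. Positive answers are known for flat tori \cite{RSD}, Abelian Cayley graphs \cite{P} and graphs with three Laplacian eigenvalues \cite{N}. Price \cite{P} raised the question for curved symmetric spaces. He showed that it would follow from a four-point inequality, which he suggested might hold in compact type but which fails on $\mathbb H^3$. Two cases are accessible by classical means. In rank one the radial process is one-dimensional, and the total positivity of Karlin and McGregor \cite{KM} applies. For $G/K$ with $G$ complex, one can read the answer from the explicit heat kernel. Apart from these and their products, we know of no earlier curved examples. Monotonicity in the space variable is a different question; see \cite{ACMM,BM}.

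Our strategy is as follows. In case (i), the radial Laplacian describes $n$ repelling particles on an interval, with a coupling constant $k$. Monotonicity propagates along the heat flow as long as the mixed second derivatives of the logarithm of the solution are not too negative. For $k\ge1$ this can be proved directly, because the Calogero--Sutherland potential, whose coefficient is $k(k-1)$, has a favourable sign. The same sign is used in \cite{W} to prove log-concavity for Dyson Brownian motion. But the real Grassmannians and the Siegel upper half-space have $k=1/2$.

To reach them, we approximate the point mass by a function of $N$ extra variables, chosen so that the solution also satisfies a heat equation in those variables. Each of the two equations then controls the derivatives that the other cannot. The identities that make this possible are known in the theory of integrable systems \cite{S,KNS,HL}, and the maximum principles are in the style of Hamilton \cite{Ha}. The new step is to use the two equations together.

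\section{Jacobi operators}

Throughout, subscripts $i,j$ on a function denote partial derivatives in $s_i,s_j$, except that $\sigma_i$ means $\sigma(s_i)$. We write $\equiv$ for equality up to an additive constant. Smooth functions are smooth up to the boundary.

\begin{definition}
Let $\epsilon=\pm1$. Put $I=[0,1]$ if $\epsilon=-1$ and $I=[0,\infty)$ if $\epsilon=1$. Fix $a,k>0$ and $b\in\mathbb R$, with $b>0$ if $\epsilon=-1$. Let $\sigma(s)=s(1+\epsilon s)$ and $\tau(s)=a+\epsilon(a+b)s$. For functions on $I^n$, put
$$L_0f=\sum_i\big(\sigma_if_{ii}+\tau(s_i)f_i\big),\qquad Q_{ij}f=\frac{\sigma_if_i-\sigma_jf_j}{s_i-s_j},\qquad \Gamma(f,g)=\sum_i\sigma_if_ig_i.$$
The \textbf{Jacobi operator} with parameters $(\epsilon,a,b,k)$ is $L=L_0+2k\sum_{i<j}Q_{ij}$.
\end{definition}

If $f$ is smooth and symmetric in $s_i,s_j$, then $Q_{ij}f$ extends smoothly across $s_i=s_j$. We have $Le^u=e^u(Lu+\Gamma(u,u))$. Since $\sigma$ is quadratic, we also have
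\begin{equation}\label{three}
\frac{\sigma(x)}{(x-y)(x-z)}+\frac{\sigma(y)}{(y-x)(y-z)}+\frac{\sigma(z)}{(z-x)(z-y)}=\epsilon.
\end{equation}

\begin{definition}
A smooth symmetric function $u$ on $I^n$ is \textbf{attractive} if
$$u_{ij}+\frac{k}{(s_i-s_j)^2}\ge0\qquad\text{whenever }s_i\ne s_j.$$
\end{definition}

\begin{lemma}\label{touch}
Let $u,g,h$ be smooth symmetric functions on $I^n$, and let $s\in I^n$.
\begin{enumerate}
\item[(a)] If $h\ge0$ and $h(s)=0$, then $Lh+2\Gamma(u,h)\ge0$ at $s$.
\item[(b)] If $u$ is attractive, $g_j\ge0$ for all $j$, and $g_1(s)=0$, then $\partial_1\big(Lg+2\Gamma(u,g)\big)\ge0$ at $s$.
\item[(c)] If $k\ge1$, $u$ is attractive, and $u_{12}+k/(s_1-s_2)^2=0$ at $s$, then $\partial_1\partial_2\big(Lu+\Gamma(u,u)\big)\ge0$ at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $h$ be any smooth function with a local minimum $h(s)=0$. We record three facts at the point $s$.

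(F1) For each $j$ we have $\sigma_jh_j=0$, and $\sigma_jh_{jj}$, $\tau(s_j)h_j$ and $\sigma'(s_j)h_j$ are nonnegative. This is clear if $s_j$ is interior. At an endpoint, $\sigma$ vanishes, while $\tau$ and $\sigma'$ point inwards.

(F2) If $h$ is symmetric in $s_i,s_j$, then $Q_{ij}h\ge0$. Indeed, it is $0$ if $s_i\ne s_j$, and it is $\sigma'(s_i)h_i+\frac12\sigma_i(\partial_i-\partial_j)^2h$ otherwise.

(F3) Suppose $h=g_1$, with $g$ symmetric in $s_1,s_j$. If $s_1\ne s_j$, then (F1) gives
$$\partial_1Q_{1j}g=\frac{\sigma_jg_j}{(s_1-s_j)^2}.$$
If $s_1=s_j$, then $h_{1j}=h_{jj}$ by symmetry, and so
$$\partial_1Q_{1j}g=\tfrac12\partial_1^2(\sigma_1g_1-\sigma_jg_j)=\sigma'(s_1)h_1+\tfrac12\sigma_1(\partial_1-\partial_j)^2h\ge0.$$

Part (a) follows from (F1) and (F2).

For (b), take $h=g_1$. At $s$ we have $\partial_1L_0g=L_0h+\sigma'(s_1)h_1\ge0$ and $\partial_1\Gamma(u,g)=\sum_{j\ne1}\sigma_ju_{1j}g_j$. If $s_j=s_1$, then $g_j=g_1=0$. So (F2) and (F3) give
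$$\partial_1\big(Lg+2\Gamma(u,g)\big)\ge2\sum_{j:\,s_j\ne s_1}\sigma_jg_j\Big(u_{1j}+\frac{k}{(s_1-s_j)^2}\Big)\ge0.$$

For (c), let $S$ be the set of pairs $\{i,j\}$ whose coordinates agree at the given point. Put $\Theta_S=k\sum_S\log|s_i-s_j|$ and $L_S=L_0+2k\sum_SQ_{ij}$, so that $L_S=L_0+2\Gamma(\Theta_S,\cdot)$. By \eqref{three},
$$L_0\Theta_S+\Gamma(\Theta_S,\Theta_S)\equiv k(k-1)\sum_SV^{ij},\qquad V^{ij}=\frac{\sigma_i+\sigma_j}{(s_i-s_j)^2}.$$
The same identities hold for the set of all pairs. Comparing the two gives
$$Lu+\Gamma(u,u)\equiv L_S\psi+\Gamma(\psi,\psi)-k(k-1)\sum_{\{i,j\}\notin S}V^{ij},$$
where $\psi=u+k\sum_{\{i,j\}\notin S}\log|s_i-s_j|$. Near $s$, the function $\psi$ is smooth and symmetric in each pair of $S$, and $h=\psi_{12}$ has a local minimum $h(s)=0$. We apply $\partial_1\partial_2$ to the three terms on the right.

The first term gives a nonnegative number, by (F1), (F2), and (F3) applied to $\psi_2$ and, with the indices exchanged, to $\psi_1$. The second gives $2\sum_{j\ge3}\sigma_j\psi_{1j}\psi_{2j}$. If $s_j\notin\{s_1,s_2\}$, both derivatives are nonnegative because $u$ is attractive. Otherwise one of them equals $\psi_{12}=0$ by symmetry. For the third, we have $k\ge1$ and
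$$-\partial_1\partial_2V^{12}=\frac{6(\sigma_1+\sigma_2)-4\epsilon(s_1-s_2)^2}{(s_1-s_2)^4}\ge0,$$
since $\sigma_1+\sigma_2\ge(s_1-s_2)^2$ when $\epsilon=1$.
\end{proof}

\begin{definition}
Let $D_i=(1+s_i)\partial_i$. A smooth function $f$ on $[0,T]\times I^n$ is \textbf{tame} if it is symmetric in $s$ and $D^\beta f$ is bounded for each multi-index $\beta\ne0$. The bounds are automatic when $\epsilon=-1$.
\end{definition}

\begin{proposition}\label{max}
Let $u$ be tame.
\begin{enumerate}
\item[(a)] Suppose $h$ is smooth, symmetric and bounded, and $\partial_th\ge Lh+2\Gamma(u,h)$. If $h\ge0$ at $t=0$, this holds for all $t$.
\item[(b)] Suppose $u$ is attractive for all $t$, $g$ is tame, and $\partial_tg\equiv Lg+2\Gamma(u,g)$. If all $g_j\ge0$ at $t=0$, this holds for all $t$. When $\epsilon=-1$, the same is true on $[0,1)^n$ if instead $g+\frac12\sum_i\log(1-s_i)$ is tame.
\item[(c)] Suppose $k\ge1$ and $\partial_tu\equiv Lu+\Gamma(u,u)$. If $u$ is attractive at $t=0$, this holds for all $t$.
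\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Psi=\delta e^{Ct}\prod_i(1+s_i)$, with $\delta,C>0$. Then $D^\beta\Psi=\Psi$. The functions $L\Psi/\Psi$, $\Gamma(u,\Psi)/\Psi$ and $\Gamma(\Psi,\Psi)/\Psi^2$ do not depend on $\delta$ or $C$, and they are bounded along with all their $D$-derivatives.

Add $\Psi$ to $h$, $g$ or $u$ respectively. The desired inequality becomes strict at $t=0$. It is also strict wherever $\Psi>B$, where $B$ is an upper bound for $-h$, the $-D_jg$, or the $-D_iD_ju$ respectively. The set $\{\Psi\le B\}$ is compact. So if strictness ever fails, it fails at a first time $t>0$ and at a point with $\Psi\le B$. There the quantity in question is zero and its time derivative is at most zero.

The perturbed function satisfies the original equation or inequality with an extra term $R$ on the right. In (a) and (b) we have $R=C\Psi-L\Psi-2\Gamma(u,\Psi)$, and in (c) we subtract $\Gamma(\Psi,\Psi)$ from this. Where $\Psi\le B$,
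\begin{equation}\label{R}
D^\beta R\ge(C-C_0)\Psi\qquad(|\beta|\le2),
\end{equation}
with $C_0$ independent of $\delta$ and $C$. Take $C>C_0$. Then Lemma \ref{touch} shows that the time derivative is positive, a contradiction. Now let $\delta\to0$.

In the last statement of (b), $g_1\to+\infty$ uniformly as $s_1\to1$, so a first zero of $g_1+\Psi_1$ has $s_1<1$. On $\{s_1<1\}$ the functions $g_1$ and $\sigma_jg_j$ are smooth, including on the faces $s_j=1$. These are the only functions that appear in the proof of Lemma \ref{touch}(b), so the same argument applies.
\end{proof}

\section{A second heat equation}

In this section we fix a Jacobi operator $L$ and an integer $N\ge1$. When $\epsilon=1$, we assume that $b<k+1$. Subscripts $p,q$ on a function denote derivatives in new variables $r=(r_1,\dots,r_N)\in[0,\infty)^N$.

\begin{definition}
Put
$$(\gamma,\kappa,a',b',k')=\begin{cases}(1,\ k,\ b/k,\ a/k,\ 1/k)&\text{if }\epsilon=-1,\\(-k,\ 1,\ k+1-b,\ k+1-a,\ k)&\text{if }\epsilon=1.\end{cases}$$
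The \textbf{dual operator} $L'$ is the Jacobi operator in $r$ with parameters $(1,a',b',k')$, and $\Gamma'$ is its associated form. The \textbf{kernel function} is
$$P(s,r)=\prod_{i=1}^n\prod_{p=1}^N(1+\epsilon s_i+r_p)^\gamma.$$
\end{definition}

The next identity is a known one \cite{S,KNS,HL}. We include the proof because we need the exact parameters.

\begin{lemma}\label{kernel}
There is a constant $c$ such that $LP=\kappa L'P+cP$.
\end{lemma}

\begin{proof}
Let $\xi_p=-\epsilon(1+r_p)$ and $d_{ip}=s_i-\xi_p$, so that $P=\prod|d_{ip}|^\gamma$. Put
$$X=\sum_i\sum_{p<q}\frac{\sigma(s_i)}{d_{ip}d_{iq}},\qquad Y=\sum_p\sum_{i<j}\frac{\sigma(\xi_p)}{d_{ip}d_{jp}}.$$
Using \eqref{three} for the terms $Q_{ij}P$, we get
\begin{equation}\label{LP}
\frac{LP}{P}\equiv2\gamma^2X-2k\gamma Y+\sum_{i,p}\Big(\frac{\gamma(\gamma-1)\sigma(s_i)}{d_{ip}^2}+\frac{\gamma\tau(s_i)}{d_{ip}}\Big).
\end{equation}
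In the variables $\xi$, the operator $\epsilon L'$ is given by the formula for $L$, with the same $\sigma$ and with $k',\tilde\tau$ in place of $k,\tau$. Here $\tilde\tau=\tau/k$ if $\epsilon=-1$, and $\tilde\tau=(k+1)\sigma'-\tau$ if $\epsilon=1$. Hence
$$\frac{\epsilon L'P}{P}\equiv2\gamma^2Y-2k'\gamma X+\sum_{i,p}\Big(\frac{\gamma(\gamma-1)\sigma(\xi_p)}{d_{ip}^2}-\frac{\gamma\tilde\tau(\xi_p)}{d_{ip}}\Big).$$
In $(LP-\kappa L'P)/P$, the terms in $X$ and $Y$ cancel. If $\epsilon=-1$, the $(i,p)$ term is $(\tau(s_i)-\tau(\xi_p))/d_{ip}$. If $\epsilon=1$, it is
$$k(k+1)\frac{\sigma(s_i)-\sigma(\xi_p)-\sigma'(\xi_p)d_{ip}}{d_{ip}^2}-k\frac{\tau(s_i)-\tau(\xi_p)}{d_{ip}}.$$
Both are constant.
\end{proof}

\begin{definition}
Let $F(t,s,r)=e^{tL}P(\cdot,r)(s)$ and $u=\log F$.
\end{definition}

When $\epsilon=-1$, the operator $L$ acts on symmetric polynomials without raising the degree, and $e^{tL}$ is a matrix exponential. When $\epsilon=1$, we only consider the radial Laplacians of the noncompact spaces in Section \ref{spaces}, and $e^{tL}$ is the heat semigroup. In that case Appendix \ref{app} shows that $u$ is smooth, and that its $D$-derivatives in all $n+N$ variables are bounded for $t\le T$.

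In both cases $L'$ commutes with $e^{tL}$, as it acts on different variables. So Lemma \ref{kernel} gives two equations, valid wherever $F>0$:
\begin{align}
\partial_tu&=Lu+\Gamma(u,u),\label{first}\\
\partial_tu&=\kappa\big(L'u+\Gamma'(u,u)\big)+c.\label{second}
\end{align}
At $r=0$ the form $\Gamma'$ vanishes, and for symmetric $f$ we have
\begin{equation}\label{zero}
L'f(0)=\nu\sum_pf_p(0),\qquad\nu=a'+k'(N-1)>0.
\end{equation}

\begin{theorem}\label{key}
For all $t\ge0$, $r\in[0,\infty)^N$ and $s\in I^n$ (with all $s_i<1$ if $\epsilon=-1$), we have $F>0$,
$$u_{ij}\ge0\quad(i\ne j),\qquad u_{ip}\ge0,\qquad\text{and}\qquad\partial_tu_i(t,s,0)\ge0.$$
\end{theorem}

\begin{proof}
By \eqref{second} and \eqref{zero}, we have $\partial_tu_i=\kappa\nu\sum_pu_{ip}$ at $r=0$. So the third inequality follows from the second. At $t=0$, we have $u_{ip}>0$, and $u_{ij}=u_{pq}=0$ for $i\ne j$ and $p\ne q$.

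\emph{The case $\epsilon=1$.} Let $\Psi=\delta e^{Ct}\prod_i(1+s_i)\prod_p(1+r_p)$ and $w=u+\Psi$. As in Proposition \ref{max}, $w$ satisfies each of \eqref{first} and \eqref{second} with an extra term that obeys \eqref{R}. Take $C>C_0$. We claim that all the $w_{ij}$ with $i\ne j$, and all the $w_{ip}$, stay positive. If not, consider the first time at which one of them vanishes. At that time all of them are nonnegative everywhere. At the point where one vanishes, $\Psi\le B$ and its time derivative is at most zero.

Suppose it is $w_{ip}$ that vanishes. As a function of $s$, $w$ is attractive, and $g=w_p$ is symmetric with all $g_j\ge0$. So \eqref{first} and Lemma \ref{touch}(b) give
$$\partial_tw_{ip}>\partial_i\big(Lg+2\Gamma(w,g)\big)\ge0.$$
Suppose instead that $h=w_{ij}$ vanishes. As a function of $r$, $h$ is symmetric and nonnegative. So \eqref{second} and Lemma \ref{touch}(a) give
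$$\partial_th>\kappa\Big(L'h+2\Gamma'(w,h)+2\sum_pr_p(1+r_p)w_{ip}w_{jp}\Big)\ge0.$$
Either way we have a contradiction. Now let $\delta\to0$.

\emph{The case $\epsilon=-1$.} Here $P$ vanishes where $s_i=1$ and $r_p=0$, so we move one set of variables at a time. By Proposition \ref{max}(a), $e^{tL}$ preserves nonnegativity. Since $P\ge\prod_pr_p^n$, the function $u$ is tame in $s$ for each fixed $r\in(0,\infty)^N$.

Lemma \ref{kernel} and \eqref{zero} give $LP(\cdot,0)\ge cP(\cdot,0)$, and so $F(t,s,0)\ge e^{ct}P(s,0)$. Also $P(s,r)\ge P(s,0)\prod_p(1+r_p)^n$. Therefore
$$F(t,s,r)\ge e^{ct}P(s,0)\prod_p(1+r_p)^n.$$
Now $F$ and its $s$-derivatives are polynomials of degree at most $n$ in each $r_p$. So for each fixed $s\in[0,1)^n$, the functions $u$ and $u_i$ are tame in $r$, and $u_{ij}$ is bounded.

If $k\ge1$, fix $r\in(0,\infty)^N$. By \eqref{first} and Proposition \ref{max}(c), $u$ is attractive in $s$. Part (b), with $g=u_p$, gives $u_{ip}\ge0$. This extends to all $r$ by continuity.

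If $k<1$, then $k'>1$. Fix $s\in[0,1)^n$. By \eqref{second} and part (c) for $L'$, $u$ is attractive in $r$. Part (b), with $g=u_i$, again gives $u_{ip}\ge0$.

For any $k$, it now follows from \eqref{second} that $h=u_{ij}$ satisfies $\partial_th\ge\kappa(L'h+2\Gamma'(u,h))$. Part (a) gives $h\ge0$.
\end{proof}

\section{The heat kernel on spaces of type $B$, $C$, $D$ and $BC$}\label{spaces}

Let $M=G/K$ be simply connected, of compact type ($\epsilon=-1$) or noncompact type ($\epsilon=1$), with $G$ connected and with base point $o$. Suppose that, in orthonormal coordinates on a Cartan subspace $\mathfrak a=\mathbb R^n$, the positive restricted roots are
$$x_i/2,\qquad x_i,\qquad(x_i\pm x_j)/2\quad(i<j),$$
with multiplicities $m_1\ge0$, $m_2\ge0$ and $m>0$ respectively. After rescaling the metric, this covers each factor in Theorem \ref{main}(i). The classification \cite[Ch.~X]{H1} shows that $m_2\le m$ when $n\ge2$. When $n=1$, the number $m$ plays no role, and we choose it so that $m_2\le m$.

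We need some standard facts \cite{H1,H2}. On $K$-invariant functions, $\Delta$ acts as $J^{-1}\operatorname{div}(J\nabla\,\cdot\,)$ on $\mathfrak a$. Here $J=\prod_{\alpha>0}|\sinh\alpha|^{m_\alpha}$, with $\sin$ in place of $\sinh$ in the compact case. Put $s_i=\sinh^2(x_i/2)$ or $s_i=\sin^2(x_i/2)$ respectively. Then $(ds_i/dx_i)^2=\sigma(s_i)$, and $J\,dx$ is proportional to
$$\prod_is_i^{a-1}(1+\epsilon s_i)^{b-1}\prod_{i<j}|s_i-s_j|^{2k}\,ds,$$
where
$$a=\frac{m_1+m_2+1}2,\qquad b=\frac{m_2+1}2,\qquad k=\frac m2.$$
So on symmetric functions of $s$, $\Delta$ is the Jacobi operator $L$, and $\langle\nabla f,\nabla g\rangle=\Gamma(f,g)$. Note that $b<k+1$.

In the compact case, the $K$-orbits correspond to points of $\mathfrak a$ modulo the Weyl group and the lattice $\Lambda$ generated by the vectors $2\pi\alpha/|\alpha|^2$. Invariant trigonometric polynomials are finite combinations of spherical functions, so they are smooth on $M$. If $m_2>0$, then $\Lambda=2\pi\mathbb Z^n$. If $m_2=0$, then $\Lambda$ is the sublattice of vectors $2\pi v$ with $\sum_iv_i$ even.

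\begin{definition}
We call $M$ \textbf{two-sheeted} if it is compact and $m_2=0$.
\end{definition}

If $M$ is two-sheeted, the set $\{s=0\}$ consists of $o$ and one other point $z$, with coordinates $(2\pi,0,\dots,0)$. We then put $E_t=\frac12(H_t(o,\cdot)+H_t(z,\cdot))$. Otherwise $\{s=0\}=\{o\}$, and we put $E_t=H_t(o,\cdot)$.

\begin{theorem}\label{mtp}
$E_t$ is a symmetric function of $s$. Writing $\vee$ and $\wedge$ for the coordinatewise maximum and minimum, we have
$$E_t(s)\,E_{t'}(s')\le E_{t\vee t'}(s\vee s')\,E_{t\wedge t'}(s\wedge s')$$
for all $t,t'>0$ and $s,s'\in I^n$. In particular, when $t\le t'$, the ratio $E_{t'}/E_t$ is nondecreasing in each $s_i$.
\end{theorem}

\begin{proof}
The function $f_N=P(\cdot,0)$ is the $N$th power of $\prod_i(1+\epsilon s_i)^\gamma$. The latter attains its maximum exactly on $\{s=0\}$, and it decays exponentially if $M$ is noncompact. So $f_N/\int f_N$ converges weakly to $\delta_o$, or to $\frac12(\delta_o+\delta_z)$ in the two-sheeted case. The two weights are equal because translation by $(2\pi,0,\dots,0)$ preserves $f_N$ and $J$. Hence
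$$E_t(s)=\lim_{N\to\infty}\frac{F(t,s,0)}{\int f_N}.$$
By Theorem \ref{key}, all mixed second derivatives of $\log F(t,s,0)$ in the variables $t,s_1,\dots,s_n$ are nonnegative. Integrating them gives the stated inequality for $F(t,s,0)$. It passes to the limit, and to the faces $s_i=1$ by continuity.
\end{proof}

When $M$ is two-sheeted, we also need the odd part of the heat kernel. Put
$$O_t=\tfrac12\big(H_t(o,\cdot)-H_t(z,\cdot)\big),\qquad\rho_t=O_t/E_t,\qquad\varpi=\prod_i\cos(x_i/2).$$
Then $|\rho_t|<1$, and $O_t(o)=\|O_{t/2}\|_2^2>0$. The function $\varpi$ is smooth on $M$, with $\varpi(o)=1$, $\varpi(z)=-1$ and $\varpi^2=\prod_i(1-s_i)$.

\begin{lemma}\label{odd}
Let $M$ be two-sheeted. Then $|O_t|$ is a function of $s$, and $O_t=\operatorname{sgn}(\varpi)|O_t|$. Moreover:
\begin{enumerate}
\item[(a)] $|O_t|/O_t(o)$ is nondecreasing in $t$.
\item[(b)] $|\rho_t|$ is nonincreasing in each $s_i$.
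\item[(c)] $|\rho_t|$ is nonincreasing in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $b=1/2$. Let $L^\flat$ and $L^\sharp$ be the operators obtained by changing $b$ to $1$ and $3/2$ respectively, and let $F^\sharp,u^\sharp$ be defined from $L^\sharp$. We have
$$L^\flat=L+\Gamma(\log|\varpi|,\cdot),\qquad L^\sharp=L+2\Gamma(\log|\varpi|,\cdot).$$
Formula \eqref{LP} holds for any exponent $\gamma$. Take $N=1$, $\xi_1=1$ and $\gamma=1/2$. Then $X=Y=0$, and each summand equals $-a/2$. So $\Delta\varpi=\mu\varpi$ for a constant $\mu$, and hence $\Delta(\varpi f)=\varpi(L^\sharp+\mu)f$ for symmetric polynomials $f$ in $s$. Since $\varpi f_N/\int f_N$ converges to $\frac12(\delta_o-\delta_z)$,
$$O_t=\lim_{N\to\infty}\frac{e^{\mu t}\,\varpi\,F^\sharp(t,s,0)}{\int f_N}.$$
This proves the first assertions, and (a) follows from Theorem \ref{key} for $L^\sharp$.

For (b), fix $r\in(0,\infty)^N$ and let $g=u-u^\sharp-\log|\varpi|$. Both $u$ and $u^\sharp+\log|\varpi|$ satisfy \eqref{first} up to a constant. Subtracting, we get
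$$\partial_tg\equiv L^\flat g+2\Gamma\big(\tfrac12(u+u^\sharp),g\big).$$
By Theorem \ref{key} and continuity, $\frac12(u+u^\sharp)$ is attractive on $[0,1]^n$. At $t=0$ we have $g=-\frac12\sum_i\log(1-s_i)$. So Proposition \ref{max}(b) shows that $e^{-g}$ is nonincreasing in each $s_i$. Let $r\to0$ and then $N\to\infty$. Then $e^{\mu t-g}$ converges to $|\rho_t|$, which proves (b).

For (c), it is enough to work on $\Omega=\{\varpi>0\}$. Fix $\theta>0$ and let $U=\rho_{t+\theta}E_t-O_t$. Since $\partial_t\rho_t=\Delta\rho_t+2\langle\nabla\log E_t,\nabla\rho_t\rangle$, we have
$$(\partial_t-\Delta)U=2E_t\big\langle\nabla\log(E_{t+\theta}/E_t),\nabla\rho_{t+\theta}\big\rangle.$$
On the dense set where the $s_i$ are distinct and lie in $(0,1)$, this inner product is given by $\Gamma$. So it is nonpositive on $\Omega$, by Theorem \ref{mtp} and (b). Also $U=0$ on $\partial\Omega$. If $\chi$ is smooth, convex and zero on a neighbourhood of $(-\infty,0]$, then $\chi(U)$ is compactly supported in $\Omega$, and integration by parts shows that $\int_\Omega\chi(U)$ is nonincreasing in $t$. By approximation, so is $\int_\Omega U_+$. But $U\le E_t-O_t=H_t(z,\cdot)$, whose integral over $\Omega$ tends to $0$ as $t\to0$. So $U\le0$, which is (c).
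\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The heat kernel of a product is the product of the heat kernels, and the Euclidean case is clear. So we consider one factor at a time. Factors of type (ii) that are not of type (i) have reduced root systems, and Theorem \ref{large} below covers them.

For a factor of type (i), Theorem \ref{mtp} shows that $E_t/E_t(o)$ is nondecreasing in $t$. This is the result unless $M$ is two-sheeted. It also gives the result for $SO(n)$ and the real Grassmannians. Apart from the circle, which is covered by \cite{RSD}, these are doubly covered by two-sheeted spaces, with fibre $\{o,z\}$. So their heat kernel is $2E_t$.

Now let $M$ be two-sheeted, and write $H=H_t(o,\cdot)=E_t+O_t$. Put $\lambda_E=\partial_t\log E_t(o)$ and $\lambda_O=\partial_t\log O_t(o)$. By Lemma \ref{odd}(c), $\lambda_O\le\lambda_E$. Where $\varpi\ge0$, Theorem \ref{mtp} and Lemma \ref{odd}(a),(b) give
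$$\partial_t\log H\ge\frac{\lambda_E+\rho_t\lambda_O}{1+\rho_t}\ge\frac{\lambda_E+\rho_t(o)\lambda_O}{1+\rho_t(o)}=\partial_t\log H(o).$$
Where $\varpi<0$, we have $H=E_t(1-|\rho_t|)$. Then Theorem \ref{mtp} and Lemma \ref{odd}(c) give $\partial_t\log H\ge\lambda_E\ge\partial_t\log H(o)$.
\end{proof}

\section{Noncompact spaces with multiplicities at least two}

For a general root system we have no coordinatewise order, and we use the cone of positive roots instead. In this section $M$ is irreducible and noncompact, its root system is reduced, and $k_\alpha=m_\alpha/2\ge1$ for all $\alpha$. Sums and products run over the positive roots. Let $\mathfrak a_+$ be the open chamber, $\alpha_i$ the simple roots, and $\omega_j$ the dual basis.

\begin{definition}
Let $\mathcal C$ be the closed convex cone spanned by the $\alpha_i$. Let $\mathcal K$ be the cone of symmetric operators $A$ on $\mathfrak a$ with $\langle A\alpha_i,\omega_j\rangle\ge0$ for all $i\ne j$. We give operators the Hilbert--Schmidt norm.
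\end{definition}

Thus a symmetric $A$ is in $\mathcal K$ when its matrix in the basis $(\alpha_i)$ is nonnegative off the diagonal. For $A\in\mathcal K$, $X\in\mathcal C$ and small $\theta>0$, it follows that
\begin{equation}\label{tangent}
A+\theta A^2\in\mathcal K,\qquad X+\theta AX\in\mathcal C.
\end{equation}

\begin{lemma}\label{cone}
Let $c_\alpha\ge0$ be Weyl-invariant, and let $w$ be nonincreasing on $(0,\infty)$. Then $-\sum c_\alpha w(\alpha(x))\,\alpha\otimes\alpha\in\mathcal K$ for all $x\in\mathfrak a_+$.
\end{lemma}

\begin{proof}
For $i\ne j$, the entry to be checked is $-\sum c_\alpha w(\alpha(x))\langle\alpha,\alpha_i\rangle\langle\alpha,\omega_j\rangle$. The root $\alpha_i$ contributes nothing. The reflection in $\alpha_i$ permutes the other positive roots, preserves $\langle\alpha,\omega_j\rangle\ge0$, and negates $\langle\alpha,\alpha_i\rangle$. In each pair, the root with $\langle\alpha,\alpha_i\rangle>0$ is the larger at $x$. So each pair contributes a nonnegative amount.
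\end{proof}

\begin{theorem}\label{large}
$M$ has monotonic diffusion.
\end{theorem}

\begin{proof}
Let $f=\prod(\cosh\alpha)^{-N}$ and $q=\sum\tanh^2\alpha$. Put
$$u=\log e^{t\Delta}f,\qquad g=\frac{e^{t\Delta}(fq)}{e^{t\Delta}f}.$$
By Appendix \ref{app}, their derivatives on $\mathfrak a$ are bounded for $t\le T$. Let $\Theta=\sum k_\alpha\log\sinh\alpha$, so that the radial Laplacian is $\Delta_{\mathfrak a}+2\nabla\Theta\cdot\nabla$. We use the standard identity \cite[Part I, Theorem 2.1.1]{HS}
$$V:=\Delta_{\mathfrak a}\Theta+|\nabla\Theta|^2=\sum\frac{k_\alpha(k_\alpha-1)|\alpha|^2}{\sinh^2\alpha}+\Big|\sum k_\alpha\alpha\Big|^2.$$
The function $\phi=u+\Theta$ satisfies $\partial_t\phi=\Delta_{\mathfrak a}\phi+|\nabla\phi|^2-V$. Put $\mathcal L=\Delta_{\mathfrak a}+2\nabla\phi\cdot\nabla$, so that $\partial_tg=\mathcal Lg$. Then $A=\Hess\phi$ and $X=\nabla g$ satisfy
$$(\partial_t-\mathcal L)A=2A^2-\Hess V,\qquad(\partial_t-\mathcal L)X=2AX$$
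on $\mathfrak a_+$. We will show that $A\in\mathcal K$, and then that $X\in\mathcal C$.

We first set up a maximum principle. Let $\Psi=1+\sum(k_\alpha\log\coth\alpha+\log\cosh\alpha)$. This is at least $1$, and it tends to infinity at the walls and at infinity. We have $\mathcal L\Psi\le C_0$. Indeed, the radial Laplacian of $\Theta$ is $2V-\Delta_{\mathfrak a}\Theta\ge0$, and the other terms are bounded, since the derivative along $\alpha$ of an invariant function vanishes on the wall of $\alpha$.

Let $Y$ be a smooth function on $[0,T]\times\mathfrak a_+$ with values in a Euclidean space. Let $Y^+=Y+Z$ be the nearest point to $Y$ in a given closed convex cone. Then $Z$ is in the dual cone, and $\langle Y^+,Z\rangle=0$. Suppose that $Z$ is bounded, vanishes at $t=0$, and satisfies
\begin{equation}\label{dist}
\langle(\partial_t-\mathcal L)Y,Z\rangle\ge-C_1|Z|^2.
\end{equation}
We claim that $Z=0$. Take $C>C_0+C_1$ and $\delta>0$, and suppose that $|Z|$ reaches $\delta e^{Ct}\Psi$ for the first time at some point. Let $e$ be the value of $Z/|Z|$ there. Then $-\langle Y,e\rangle\le|Z|$ everywhere, with equality at that point. So $(\partial_t-\mathcal L)(-\langle Y,e\rangle-\delta e^{Ct}\Psi)\ge0$ there. This gives $C_1\ge C-C_0$, a contradiction. Letting $\delta\to0$ proves the claim.

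Take $Y=A$ and the cone $\mathcal K$. By Lemma \ref{cone}, $\Hess\Theta$, $\Hess\log f$ and $-\Hess V$ all lie in $\mathcal K$. So $Z$ vanishes at $t=0$, and $|Z|\le|\Hess u|$ is bounded. By \eqref{tangent}, $\langle(A^+)^2,Z\rangle\ge0$. Also $A\le\Hess u$ as quadratic forms, so $A$ is bounded above. Therefore
$$\langle A^2,Z\rangle=\langle(A^+)^2,Z\rangle-2\tr(AZ^2)-\tr(Z^3)\ge-C_2|Z|^2.$$
This gives \eqref{dist}, and so $A\in\mathcal K$.

Next take $Y=X$ and the cone $\mathcal C$. At $t=0$ we have $X=\nabla q\in\mathcal C$. By \eqref{tangent},
$$\langle AX,Z\rangle=\langle AX^+,Z\rangle-\langle AZ,Z\rangle\ge-C_3|Z|^2.$$
So $X\in\mathcal C$. Integrating along rays in $\mathfrak a_+$ gives $g(t,x)\ge g(t,o)$ for all $x\in M$.

Finally, fix $t>0$ and let $N\to\infty$. Write $v(x)=\partial_t\log H_t(x,o)$ and $|y|=d(o,y)$. Let $\bar H_x(y)$ be the average of $H_t(x,\cdot)/H_t(x,o)$ over the $K$-orbit of $y$. This is a bounded function. Since $K$ acts irreducibly on $T_oM$,
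$$\bar H_x(y)=1+\frac{v(x)}{2\dim M}|y|^2+O(|y|^3),\qquad q(y)=c_1|y|^2+O(|y|^3),$$
with $c_1>0$. Let $y$ be random with density proportional to $f$. By Laplace's method, $\sqrt N\,y$ converges in normal coordinates to a nondegenerate Gaussian, along with all its moments. Hence
$$g(t,x)-\mathbb E\,q=\frac{\operatorname{Cov}(q,\bar H_x)}{\mathbb E\,\bar H_x}=\frac{c_2v(x)+o(1)}{N^2},$$
with $c_2>0$ independent of $x$. So $v(x)\ge v(o)$, which is the result.
\end{proof}

\section{Directions for further work}

We expect that every symmetric space has monotonic diffusion, but we have not proved this. The main cases left are $SL_n(\mathbb R)/SO(n)$ and the compact spaces of type $A$. Kernel functions exist in type $A$. However, the base point is no longer the least element in the coordinatewise order, so monotonicity in that order does not answer the question.

For $SU(n)$ with $n\ge5$ there is a further obstacle. The function $\operatorname{Re}\tr$ has a nondegenerate local maximum at the scalar matrix $e^{2\pi i/n}$. So for large $t$, the function $\partial_t\log H_t(o,\cdot)$ has a strict local minimum away from the identity. No proof can then show that it increases along paths from $o$. An argument in the spirit of \cite{RSD} may be needed.

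We have also not settled Price's question about the four-point inequality
$$H_t(x,y)^2H_t(y,w)^2\le H_t(x,w)H_t(x,w^*)H_t(x,x)^2,$$
where $w^*$ is the reflection of $w$ through $y$. Theorem \ref{mtp} gives one case of it in every rank, on the spaces of Section \ref{spaces} that are not two-sheeted. This is the case where $x$ and $w$ lie in a common flat through $y$, and their coordinate vectors have disjoint supports.

\appendix
\section{Appendix: Derivative bounds on noncompact spaces}\label{app}

Let $M$ be of noncompact type. Smooth Weyl-invariant functions on $\mathfrak a$ extend to smooth $K$-invariant functions on $M$ \cite{D}. Let $\mathcal B$ be the set of those that are bounded on $\mathfrak a$ along with all their derivatives.

\begin{lemma}
Let $f=e^\varphi$, where $\varphi$ is smooth and Weyl-invariant, with all derivatives of positive order bounded. Let $q\in\mathcal B$. Then on $[0,T]\times\mathfrak a$, the function $e^{t\Delta}f$ is comparable to $f$, and $e^{t\Delta}(fq)$ is smooth, with all derivatives $O(f)$. The constants depend only on $M$, $T$ and the assumed bounds.
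\end{lemma}

\begin{proof}
If $\psi$ is invariant with bounded derivatives of positive order, then $\partial_\alpha\psi$ vanishes on the wall of $\alpha$. So $\coth\alpha\cdot\partial_\alpha\psi$ is bounded along with its derivatives. By induction, $\Delta^j(fq)=fq^{(j)}$ with $q^{(j)}\in\mathcal B$.

The function $\varphi$ is Lipschitz on $M$, so $f(y)\le f(x)e^{Cd(x,y)}$. The Gaussian decay of the heat kernel then shows that $e^{t\Delta}f$ is comparable to $f$, and that
$$\partial_t^je^{t\Delta}(fq)=\Delta^je^{t\Delta}(fq)=e^{t\Delta}(fq^{(j)})=O(f).$$
These functions are continuous up to $t=0$. Interior elliptic estimates on unit balls, which are uniform because $M$ is homogeneous, give smoothness and bound every covariant derivative by $O(f)$. Since the flat is totally geodesic, this bounds the derivatives on $\mathfrak a$.
\end{proof}

This gives the bounds used in Theorem \ref{large}. For Theorem \ref{key}, take $f=P(\cdot,r)$ and $q=D_r^\beta P/P$. Then $q$ is a polynomial in the functions $(1+r_p)/(1+s_i+r_p)$, and the hypotheses hold uniformly in $r$. So all derivatives of $u=\log F$ of positive order, formed from the $\partial/\partial x_i$ and the $D_{r_p}$, are bounded.

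Permutations and sign changes of the $x_i$ preserve $P$ and the radial Laplacian, even in type $D$. Bounded solutions of the heat equation are unique, so they preserve $u$. By Whitney's theorem on even functions, $u$ is therefore a smooth symmetric function of $s$. Finally, $D_i=\coth(x_i/2)\,\partial/\partial x_i$ maps an even function with bounded derivatives of positive order to a bounded even function with bounded derivatives. So all $D$-derivatives of $u$ in $s$ and $r$ are bounded, as claimed.

\end{document}
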